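# A subgroup characterization of finite-by-abelian-by-finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casolo, Dardano and Rinauro proved that a group is finite-by-abelian-by-finite if its periodic images are locally finite and each of its subgroups is commensurable with a normal subgroup. We replace "normal" by "having finitely many conjugates", which makes the condition necessary as well as sufficient. The condition need only be imposed on countable nilpotent subgroups of class at most 2, and class 2 cannot be lowered to class 1. We also prove structure theorems with no hypothesis on periodic images, and a version with uniform bounds.

## 1. Introduction

Subgroups $H,K$ of a group $G$ are *commensurable*, written $H\sim K$, if $H\cap K$ has finite index in both. A subgroup is *almost normal* if its normalizer has finite index. A group is *locally graded* if each non-trivial finitely generated subgroup has a proper subgroup of finite index.

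### Previous results

B. H. Neumann [10] proved that all subgroups of $G$ are almost normal if and only if $G/Z(G)$ is finite. He also proved that all subgroups have finite index in their normal closures if and only if $G'$ is finite.

Buckley, Lennox, Neumann, Smith and Wiegold [1] and Smith and Wiegold [14] studied groups in which every subgroup is finite over its core. Such a group is abelian-by-finite if its periodic images are locally finite. For locally finite groups, a version with uniform bounds is proved in [3].

A *CN-group* is a group in which every subgroup is commensurable with a normal subgroup. The strongest previous result of this kind known to me is the following.

**Theorem** (Casolo, Dardano and Rinauro [2, Theorem A]). *A CN-group whose periodic images are locally finite is finite-by-abelian-by-finite.*

Their Theorem C gives the same conclusion for locally graded CN-groups in which the commensurability indices are bounded. It does not bound the two finite groups in the conclusion. Later work of Dardano and De Mari [4, 5] imposes the CN condition on subnormal subgroups, under solubility assumptions.

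The converse of Theorem A is false. For example, in $\mathbb Z\wr C_2$ a coordinate subgroup is not commensurable with its conjugate.

### New results

Call a subgroup **roughly normal** if it is commensurable with an almost normal subgroup. This includes all the subgroup properties above. Consider the condition

$$(*)\qquad\text{every countable nilpotent subgroup of class at most 2 is roughly normal.}$$

**Theorem 1.** *For a group $G$ the following are equivalent.*

*(a) $G$ is finite-by-abelian-by-finite.*

*(b) Every subgroup of $G$ is roughly normal, and every periodic image of $G$ is locally finite.*

*(c) $G$ satisfies $(\ast)$, and every infinite periodic image of $G$ has an infinite abelian subgroup.*

This contains Theorem A of [2], and the proof uses no result from that paper. Corollary 5.2 gives the analogous characterization of abelian-by-finite groups.

Theorem 1 follows from a theorem about arbitrary groups. Write $FC(G)$ for the subgroup of elements with finitely many conjugates.

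**Theorem 2.** *Let $G$ be any group satisfying $(\ast)$. Then $FC(G)$ has finite derived subgroup, and $G/FC(G)$ has no infinite abelian subgroup.*

If all subgroups are roughly normal, for instance in any CN-group, more is true.

**Theorem 3.** *Let $G$ be any group all of whose subgroups are roughly normal. Then $G$ has a characteristic finite-by-abelian-by-finite subgroup $R$ such that $G/R$ is periodic, has no infinite abelian subgroup, and has no element of order 2. In particular, if $G$ is generated by elements of 2-power order, then $G$ is finite-by-abelian-by-finite.*

Call $H$ **$n$-roughly normal** if there is a subgroup $K$, a *witness* for $H$, such that $|H:H\cap K|$, $|K:H\cap K|$ and $|G:N_G(K)|$ are all at most $n$. The next theorem has a weaker hypothesis and a stronger conclusion than Theorem C of [2].

**Theorem 4.** *There is a function $f$ with the following property. If $G$ is locally graded and every finitely generated subgroup of $G$ is $n$-roughly normal, then $G$ has a normal subgroup $S$ with $|G:S|\le f(n)$ and $|S'|\le f(n)$.*

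Conversely, given such an $S$, every subgroup $H$ is $f(n)$-roughly normal, with witness $(H\cap S)S'$.

### Sharpness

Class 2 cannot be replaced by class 1 in $(*)$. Let $p$ be an odd prime, and let $G$ be the free group of countably infinite rank in the variety of groups of exponent $p$ and class at most 2. Two elements commute exactly when their images in $G/G'$ are linearly dependent. So every abelian subgroup has a subgroup of index at most $p$ that is central in $G$. However, $FC(G)=G'$ has infinite index, so $G$ is not finite-by-abelian-by-finite.

Tarski monsters show that the quotients in Theorems 2 and 3 can be infinite. I do not settle whether this can happen in a locally graded group.

## 2. Preliminaries

We write $[x,g]=x^{-1}x^g$. For an integer $e$, $H^e$ is the subgroup generated by the $e$-th powers in $H$. Throughout, $X=FC(G)$. An abelian group is *Chernikov* if it is a direct product of finitely many Prüfer groups and a finite group.

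We use the following standard facts; see [12].

* Any finitely many elements of finite order in $X$ lie in a finite normal subgroup of $G$ (Dicman). The elements of finite order in $X$ form a subgroup containing $X'$.
* If $H/Z(H)$ is locally finite, then $H'$ is locally finite (Schur).
* A periodic group of automorphisms of an abelian Chernikov group is finite. So is a periodic group of power automorphisms of an abelian $p$-group.
* A periodic abelian group with finitely many elements of prime order is Chernikov.

We also use the theorem of Hall, Kulatilaka and Kargapolov (see [6]): every infinite locally finite group has an infinite abelian subgroup.

Rough normality is preserved by quotient maps and by passing to intermediate subgroups.

**Lemma 2.1.** *Let $A$ be a roughly normal abelian subgroup of $G$.*

*(a) There are $e\ge1$ and an almost normal subgroup $N$ with $A^e\le N\le A$.*

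*(b) If $A$ is periodic and $A\le X$, then $AF$ is almost normal for some finite $F\lhd G$.*

*Proof.* Let $K\sim A$ be almost normal.

(a) Put $i=|K:K\cap A|$ and $j=|A:K\cap A|$. Then $N=K^{i!}$ is characteristic in $K$, lies in $A$, and contains $A^{j\cdot i!}$.

(b) Replacing $K$ by $K\cap X$, we may assume that $K$ is a periodic subgroup of $X$. Choose a finite $F\lhd G$ containing transversals to $A\cap K$ in $A$ and in $K$. Then $AF=KF$. ∎

**Lemma 2.2.** *In any group, let $L$ be a finite subgroup, $U$ a finite set disjoint from $L$, and $A$ a periodic abelian subgroup centralizing $L$. Then there is $A_0\le A$ such that $A/A_0$ is Chernikov and $LA_0\cap U=\varnothing$.*

*Proof.* The group $LA/L$ is periodic and abelian. For each $u\in U\cap LA$, choose a homomorphism from $LA$ to a Prüfer group that kills $L$ but not $u$. Let $A_0$ be the intersection of $A$ with the kernels of these finitely many maps. ∎

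**Lemma 2.3.** *Let a periodic group $\Gamma$ act on an abelian group $M$ and fix a subgroup $M_0$ pointwise. If $M/M_0$ is divisible and Chernikov, then a subgroup of finite index in $\Gamma$ acts trivially on $M$.*

*Proof.* A subgroup $\Gamma_1$ of finite index acts trivially on $M/M_0$. The group it induces on $M$ embeds in $\operatorname{Hom}(M/M_0,M_0)$. This group is torsion-free, since $M/M_0$ is divisible. ∎

A *triangular sequence* consists of normal subgroups $F_0\le F_1\le\cdots$ of $G$ and elements $x_i\in X$, $g_i\in G$ for $i\geq 1$, such that

$$x_i\in F_i,\qquad x_i,g_i\in C_G(F_{i-1}).$$

For such a sequence we always write $A=\langle x_1,x_2,\dots\rangle$ and $c_i=[x_i,g_i]$. Then $A$ is a countable abelian subgroup of $X$, and $c_i\in F_i$.

**Lemma 2.4.** *Given a triangular sequence and a subgroup $G_1$ of finite index in $G$, we have $c_i\in[A,G_1]$ for infinitely many $i$.*

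*Proof.* Some left coset of $G_1$ contains $g_i$ for infinitely many $i$. Let $i<j$ be two such indices. Then $g_j^{-1}g_i\in G_1$. Since $g_j$ centralizes $x_i$, we have $c_i=[x_i,g_j^{-1}g_i]$. ∎

## 3. The FC-centre of a periodic group

**In Sections 3 and 4, $G$ is a periodic group satisfying $(\ast)$.**

**Lemma 3.1.** *There is a finite $E\lhd G$ such that $C_G(E)$ normalizes $\langle x\rangle E$ whenever $x\in C_X(E)$ and $\langle x\rangle\cap E=1$.*

*Proof.* Suppose not. Starting from $F_0=1$ and putting $F_i=F_{i-1}\langle x_i\rangle^G$, we can construct a triangular sequence with all $F_i$ finite and

$$\langle x_i\rangle\cap F_{i-1}=1,\qquad c_i\notin\langle x_i\rangle F_{i-1}.$$

The first condition, applied to all indices greater than $i$, gives

$$A\cap F_i=\langle x_1,\dots,x_i\rangle\le\langle x_i\rangle F_{i-1}.$$

For $j<i$, the element $c_ic_j^{-1}$ lies in $F_i$ but not in $\langle x_i\rangle F_{i-1}$. So it is not in $A$, and the cosets $Ac_i$ are pairwise distinct.

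By Lemma 2.1(b), there are a finite $F\lhd G$ and a subgroup $G_1$ of finite index with $[A,G_1]\le AF$. As $|AF:A|$ is finite, this contradicts Lemma 2.4. ∎

Fix such a subgroup $E$.

**Lemma 3.2.** *For each finite set $\pi$ of primes there is a finite $F\lhd G$ such that $[x,C_G(F)]\le F$ for every $\pi$-element $x\in C_X(F)$.*

*Proof.* Otherwise we can construct a triangular sequence with $F_0=E$, all $F_i$ finite, all $x_i$ $\pi$-elements, and $c_i\notin F_{i-1}$. The $c_i$ are then distinct. By Lemma 2.4, $[A,G_1]$ is infinite for every subgroup $G_1$ of finite index.

Here $A$ is an abelian $\pi$-subgroup of $C_X(E)$. By Lemma 2.2 there is $A_0\le A$ with $A_0\cap E=1$ and $A/A_0$ Chernikov. By Lemma 2.1(b) there is a finite normal subgroup $F\ge E$ with $AF$ almost normal. Enlarging $F$ by the normal closure of finitely many elements of $A$, we may also assume that $AF/A_0F$ is divisible.

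The subgroup $C_G(E)\cap N_G(AF)$ has finite index and acts on the abelian group $AF/F$. By Lemma 3.1 it induces power automorphisms on $A_0F/F$. Since $\pi$ is finite, a subgroup of finite index acts trivially on $A_0F/F$. Lemma 2.3 now gives a subgroup $G_1$ of finite index with $[A,G_1]\le F$, a contradiction. ∎

**Proposition 3.3.** *The subgroup $X'$ is finite. Moreover, for each prime $p$ there is a finite $F\lhd G$ such that*

$$[x,C_G(F)]\le F\quad\text{for every $p$-element }x\in X.\tag{1}$$

*Proof.* Let $\pi$ be the set of primes dividing $2\,|E|\,|G:C_G(E)|$. A $\pi'$-element $x\in X$ centralizes $E$, and $\langle x\rangle$ is characteristic in $\langle x\rangle\times E$. By Lemma 3.1, $\langle x\rangle\lhd C_G(E)$. So the $\pi'$-elements of $X$ form a subgroup in which every subgroup is normal. This subgroup has no involutions, so it is abelian.

Apply Lemma 3.2 to $\pi$, obtaining $F$, and put $D=C_X(F)$. The $\pi$-elements of $D$ are central in $D$ modulo $F$, and its $\pi'$-elements commute with each other. Hence $D'\le F$. As $|X:D|$ is finite, $X=DF_1$ for some finite normal subgroup $F_1\ge F$ of $G$. Thus $X'\le F_1$.

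For the second assertion, apply Lemma 3.2 to $\{p\}$, obtaining $F_0$. Choose a finite normal subgroup $F\ge F_0$ with $X=C_X(F_0)F$. Every $p$-element of $X$ is congruent modulo $F$ to a $p$-element of $C_X(F_0)$, so (1) holds. ∎

## 4. The quotient by the FC-centre

The next lemma is the main tool. The idea of enlarging a finite subgroup while avoiding a finite set comes from a lemma of Möhres used in [2]. Here the forbidden sets are chosen to exclude all possible normalizers of finite index at once.

**Lemma 4.1.** *There is no non-empty family $\mathcal F$ of finite nilpotent subgroups of class at most 2 with the following extension property: for every $L\in\mathcal F$ and every finite $U\subseteq G\setminus L$, there is $M\in\mathcal F$ with*

$$L\le M,\qquad M\cap U=\varnothing,\qquad M\not\le LX.$$

*Proof.* Suppose that $\mathcal F$ exists. We construct subgroups $L_1\le L_2\le\cdots$ in $\mathcal F$ and finite sets $\varnothing=U_0\subseteq U_1\subseteq\cdots$ with $L_k\cap U_{k-1}=\varnothing$. Choose $L_1$ arbitrarily.

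Given $L_k$, put $s=k^2|L_k|$. For each $x\in L_k\setminus X$, choose $g_1,\dots,g_s\in G$, depending on $k$ and $x$, such that the conjugates $x^{g_i}$ are distinct. Put

$$T_{k,x}=\{x^{g_ig_j^{-1}}:1\le i,j\le s\},$$

$$U_k=U_{k-1}\cup\bigcup_{x\in L_k\setminus X}\bigl(T_{k,x}^{-1}T_{k,x}\setminus L_k\bigr).$$

Obtain $L_{k+1}$ by applying the extension property to $L_k$ and $U_k$.

The union $L=\bigcup L_k$ is countable and nilpotent of class at most 2, and $LX/X$ is infinite. Since $L$ misses every $U_k$, two elements of $T_{k,x}$ in the same left coset of $L$ lie in the same left coset of $L_k$. Therefore

$$\text{each left coset of $L$ contains at most $|L_k|$ elements of $T_{k,x}$.}\tag{2}$$

By $(*)$ there is an almost normal subgroup $K\sim L$. As $LX/X$ is infinite, there is $x\in(L\cap K)\setminus X$. Choose $k$ so large that

$$x\in L_k,\qquad k\ge|G:N_G(K)|,\qquad k>|K:K\cap L|.$$

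Of the elements $g_i$ chosen for $k$ and $x$, at least $k|L_k|$ lie in a single coset $N_G(K)g_j$. The corresponding elements $x^{g_ig_j^{-1}}$ are distinct and belong to $K\cap T_{k,x}$. By (2), $K$ meets at least $k$ left cosets of $L$. This contradicts $k>|K:K\cap L|$. ∎

**Proposition 4.2.** *The group $G/X$ has no infinite abelian subgroup.*

*Proof.* Otherwise $G/X$ has a subgroup $Y/X$ of one of three types:

1. a direct product of infinitely many groups of distinct prime orders;
2. a Prüfer $p$-group;
3. a countably infinite elementary abelian $p$-group.

In each case $Y$ is locally finite, because $X$ and $Y/X$ are.

**Type 1.** We claim that if $Y_1\le Y$ has infinite image in $Y/X$, and $y\in Y_1$ is a $p$-element, then $C_{Y_1}(y)$ also has infinite image.

Choose $F$ as in (1). There are infinitely many primes $q$ not dividing $p\,|F|\,|G:C_G(F)|$ for which $Y_1\setminus X$ contains a $q$-element $z$. For such $q$ and $z$, let $P$ be a Sylow $p$-subgroup of the finite group $K=\langle y,z\rangle$ with $y\in P$.

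Since $P(K\cap X)\lhd K$, the Frattini argument gives $K=N_K(P)(K\cap X)$. So $N_K(P)$ contains a $q$-element $w\notin X$. By the choice of $q$, $w$ centralizes $F$. Using (1) and $Y'\le X$, we see that $w$ acts trivially on each factor of

$$P\ge P\cap X\ge P\cap F\ge1.$$

By coprime action, $w$ centralizes $P$, and hence $y$. This proves the claim.

Applying the claim repeatedly gives an abelian subgroup $A\le Y$ whose image in $Y/X$ involves infinitely many primes. Let $L\le A$ be finite, and let $U$ be a finite set disjoint from $L$. The subgroup $A_0$ of Lemma 2.2 still has infinite image in $Y/X$. So there is $a\in A_0\setminus LX$, and $L\langle a\rangle$ misses $U$. Thus the finite subgroups of $A$ have the extension property, contrary to Lemma 4.1.

**Preparation for types 2 and 3.** Choose $F$ as in (1). Take a countable subgroup of $Y$ mapping onto $Y/X$, and write it as the union of an ascending chain of finite subgroups. Choose an ascending chain of Sylow $p$-subgroups of these. Its union maps onto $Y/X$. Let $P$ be the intersection of this union with $C_G(F)$.

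Then $P$ is a countable $p$-group and $PX/X$ has finite index in $Y/X$. Put $P_0=P\cap X$ and $Z=P\cap F$. The group $Z$ is finite, and

$$P'\le P_0,\qquad[P_0,P]\le Z\le Z(P).\tag{3}$$

**Type 2.** Here $P/P_0$ is a Prüfer group. By (3), $P/Z$ has a central subgroup with locally cyclic quotient, so it is abelian. Hence $P'\le Z$, and $P^{|Z|}$ is central in $P$.

Apply Lemma 2.1(a) to $P^{|Z|}$. Since $Y/X$ is divisible, we obtain an abelian subgroup $N\le P$, almost normal in $G$, with $NX=Y$.

The group $N_G(N)\cap C_G(F)$ acts on $NF/F$. By (1) it fixes $(N\cap X)F/F$ pointwise, and the quotient by this subgroup is a Prüfer group. Lemma 2.3 gives a subgroup $G_1$ of finite index in $G$ with $[N,G_1]\le F$. Then $N\le X$, a contradiction.

**Type 3.** Here $W=P/P_0$ is an infinite-dimensional vector space over $\mathbb F_p$. We first reduce to the case where $P$ has class at most 2.

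By (3), $P$ has class at most 3. So $[a,b,c]$ is multiplicative in each variable, with values in $Z$. It is trivial if any argument lies in $P_0$; for the third argument, use the three subgroups lemma. It therefore induces a trilinear map

$$\tau:W\times W\times W\longrightarrow\{z\in Z:z^p=1\}.$$

Suppose that $\tau$ vanishes identically on a finite-dimensional subspace $W_0$. Its vanishing on $W_0+\mathbb F_pv$ is expressed by finitely many homogeneous equations in $v$, of degrees between 1 and 3. Their number depends only on $\dim W_0$ and $Z$. By the Chevalley–Warning theorem, they have a non-zero solution in any subspace of sufficiently large finite dimension. Taking such a subspace that meets $W_0$ trivially, we can enlarge $W_0$.

So $\tau$ vanishes on an infinite-dimensional subspace. Replace $W$ by this subspace and $P$ by its preimage. Now $P$ has class at most 2.

We show that the finite subgroups of $P$ have the extension property. Let $L\le P$ be finite, and let $U$ be a finite set disjoint from $L$. We may assume $U\subseteq P$. Lemma 2.2, applied to the central subgroup $P'$, gives $A_0\le P'$ with $P'/A_0$ Chernikov and $LA_0\cap U=\varnothing$. Use bars for images modulo $A_0$, so that $\bar L\cap\bar U=\varnothing$.

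For $\bar a\in\bar P$, the subgroup $[\bar a,\bar P]$ of the Chernikov group $\bar P'$ has finite exponent, so it is finite. Hence the centralizer of any finite subset of $\bar P$ has finite index. We can therefore choose successively an infinite sequence of commuting elements of $C_{\bar P}(\bar L)$ whose images in $W$ are linearly independent. Let $B$ be the abelian group they generate.

Apply Lemma 2.2 in $\bar P$. It gives $B_0\le B$ with $B/B_0$ Chernikov and $\bar LB_0\cap\bar U=\varnothing$. An elementary abelian Chernikov group is finite, so $B_0$ has infinite image in $W$.

Choose $b\in P\setminus LP_0$ with $\bar b\in B_0$. Then $\langle L,b\rangle$ is finite, misses $U$, and is not contained in $LX$. This contradicts Lemma 4.1. ∎

Propositions 3.3 and 4.2 prove Theorem 2 for periodic groups.

## 5. Proofs of Theorems 1 and 2

Now let $G$ be any group satisfying $(*)$. If $x$ has infinite order, Lemma 2.1(a) gives a non-trivial almost normal subgroup of $\langle x\rangle$. This subgroup lies in $X$, since $\operatorname{Aut}(\mathbb Z)$ is finite. Thus $G/X$ is periodic.

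Let $T$ be the torsion subgroup of $X$, so that $X/T$ is torsion-free abelian. Put $M=(X/T)\otimes\mathbb Q$. All orbits of $G$ on $M$ are finite.

**Lemma 5.1.** *The group $G$ acts on $M$ through a finite group.*

*Proof.* Suppose not. We construct a triangular sequence with $F_0=1$ and $F_i=\langle x_1,\dots,x_i\rangle^G$ such that the images of $x_1,c_1,x_2,c_2,\dots$ in $M$ are linearly independent.

Given $F_{i-1}$, let $M_0$ be the span of its image. As $F_{i-1}$ is a finitely generated subgroup of $X$, its centralizer $C$ has finite index in $G$. So $C$ induces an infinite group on $M$.

An automorphism of $M$ with finite orbits that is trivial on both $M_0$ and $M/M_0$ is trivial. Hence $C$ induces an infinite group on $M/M_0$. The only scalars with finite orbits are $\pm1$, so some $g_i\in C$ is not scalar on $M/M_0$.

There is therefore a vector $v$ such that $v$ and $v^{g_i}$ are independent modulo $M_0$. A positive multiple of $v$ is the image of some $x_i\in X\cap C$. Then $x_i$ and $c_i$ are independent modulo $M_0$, which completes the construction.

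By Lemma 2.1(a), the span of the image of $A$ is invariant under a subgroup of finite index. By Lemma 2.4 it contains the image of some $c_i$. This contradicts linear independence. ∎

**Proof of Theorem 2.** The subgroup $G_1=C_G(X/T)$ has finite index and contains $X$.

Let $x\in X$. The finitely many commutators $[x,g]$ with $g\in G_1$ lie in $T$, and hence in a finite $F\lhd G$. Some positive power $y$ of $x$ centralizes $F$. Since $y^g\in yF$ for all $g\in G_1$, the element $y^{|F|}$ is central in $G_1$.

We can thus choose elements of $Z(G_1)$ mapping to a basis of $M$. They generate a free abelian subgroup $V\le X$, and $G_1/V$ is periodic.

The group $G_1/V$ satisfies $(*)$. Indeed, write a countable subgroup of class at most 2 as $HV/V$, with $H$ countable. It is locally finite, so $H'$ is locally finite by Schur's theorem. Hence $\gamma_3(H)\le H'\cap V=1$. So $H$ is roughly normal, and so is its image.

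Also $FC(G_1/V)=X/V$. For suppose that $xV$ is centralized by a subgroup $G_2/V$ of finite index. Then $g\mapsto[x,g]$ induces a homomorphism from the periodic group $G_2/V$ to the torsion-free group $V$. It is trivial, so $x\in X$.

By the periodic case, $X'V/V$ is finite and $G_1/X$ has no infinite abelian subgroup. Since $X'\cap V\le T\cap V=1$, the group $X'$ is finite. Since $|G:G_1|$ is finite, $G/X$ has no infinite abelian subgroup. ∎

**Proof of Theorem 1.** Assume (a), and let $S$ be a subgroup of finite index with $S'$ finite. Every subgroup $H$ is commensurable with $(H\cap S)S'$, which is normal in $S$. Periodic finite-by-abelian-by-finite groups are locally finite. So (b) holds.

The Hall–Kulatilaka–Kargapolov theorem shows that (b) implies (c).

Assume (c). By Theorem 2, $G/X$ is a periodic image with no infinite abelian subgroup, so it is finite. As $X'$ is finite, (a) holds. ∎

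The same method turns the theorem of [1, 14] into a characterization.

**Corollary 5.2.** *A group is abelian-by-finite if and only if its periodic images are locally finite and each nilpotent subgroup $H$ of class at most 2 contains an almost normal subgroup of finite index in $H$.*

*Proof.* Necessity is clear. For sufficiency, Theorem 1 allows us to pass to a subgroup of finite index and assume that $G'$ is finite and central.

Let $A$ be a subgroup maximal subject to $A\cap G'=1$. It is abelian, so it has an almost normal subgroup $A_1$ of finite index. Then $[A_1,N_G(A_1)]\le A\cap G'=1$. All conjugacy classes of $G$ are finite, so it follows that $C=C_G(A)$ has finite index.

By maximality of $A$, every non-trivial subgroup of $K=C/A$ meets the finite group $G'A/A$ non-trivially. So $K$ is periodic, and its abelian subgroups are Chernikov. Also $K^e\le Z(K)$ for $e=|G'|$.

Suppose that $K/Z(K)$ is infinite. Centralizers of finite subsets have finite index, so we can choose infinitely many commuting elements that are distinct modulo $Z(K)$. They generate an abelian Chernikov group $B$ with $B/B^e$ infinite, which is impossible.

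Thus $Z(K)=D/A$ has finite index in $K$. Finally, $D'\le A\cap G'=1$. ∎

## 6. Proof of Theorem 3

We use Shunkov's theorem [13]: a periodic group containing an involution with finite centralizer is locally finite.

By Theorem 2 and the Hall–Kulatilaka–Kargapolov theorem, all locally finite subgroups of $G/X$ are finite. Let $R/X$ be its largest locally finite normal subgroup. Then $R$ is characteristic and finite-by-abelian-by-finite.

The group $Q=G/R$ is periodic, has no infinite locally finite subgroup, and has no non-trivial finite normal subgroup. By Dicman's lemma, $FC(Q)=1$. Consequently,

$$\text{no subgroup of finite index in $Q$ has a non-trivial locally finite normal subgroup.}\tag{4}$$

Suppose that $t\in Q$ is an involution. Put $C=C_Q(t)$, and choose an almost normal subgroup $K\sim C$. Let $Q_0$ be the core of $N_Q(K)$ in $Q$, and put

$$Q_1=Q_0\langle t\rangle,\qquad M=K\cap K^t\cap Q_0.$$

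Then $M\lhd Q_1$. Since $C^t=C$, we also have $M\sim C$. By (4), $FC(M)=1$.

Let $M_0$ be the core of $M\cap C$ in $M$. It has finite index in $M$, so $C_M(M_0)\le FC(M)=1$. For $a\in M$ and $b\in M_0$, the element $t$ centralizes both $b$ and $b^a$. Hence $b^{a^t}=b^a$, and so $a^ta^{-1}\in C_M(M_0)=1$. Thus $t$ centralizes $M$.

The subgroup $D=C_{Q_1}(M)$ is normal in $Q_1$, contains $t$, and meets $M$ trivially. As $|C:M|$ is finite, $C_D(t)=C\cap D$ is finite. By Shunkov's theorem $D$ is locally finite, contradicting (4).

So $Q$ has no involutions. In particular, $R$ contains all elements of $G$ of 2-power order, which gives the last assertion. ∎

## 7. Proof of Theorem 4

"Bounded" will mean bounded in terms of $n$ alone. We use the following results. The first two are also used in the proof of Theorem C of [2].

* The quotient of a locally graded group by an abelian normal subgroup is locally graded [7].
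* A $d$-generator locally graded group of exponent dividing $k$ is finite, of order bounded in terms of $d$ and $k$. This follows from the solution of the restricted Burnside problem [16].
* If a group is the union of $s$ subgroups, then one of them has index at most $s$ [9].
* If all conjugacy classes of a group have size at most $s$, then its derived subgroup is finite, of order bounded in terms of $s$ [8, 15].
* (Gaschütz) Let $T$ be a finite abelian normal subgroup of $J$. Let $T\le J_0\le J$, where $|J:J_0|$ is finite and coprime to $|T|$. If $T$ has a complement in $J_0$, then it has one in $J$.

**Step 1: an abelian normal subgroup.** Put $r=n!$ and $m=r^2$. If $K$ is a witness for $\langle x\rangle$, then $\langle x^m\rangle\le K^r\le\langle x\rangle$. So $\langle x^m\rangle$ is characteristic in $K$. Its normalizer therefore has index at most $n$, and so contains $M=G^m$.

Thus $M$ is generated by cyclic subgroups normal in $M$. Each is centralized by $M'$, so $M$ has class at most 2. In such a group, a product of $2m$-th powers has the form

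$$a^{2m}c^m=(a^2c)^m\qquad(a\in M,\ c\in M').$$

So every element of $M^{2m}$ is an $m$-th power, and $M^{2m}$ is a Dedekind group. Squares in a Dedekind group are central. Hence $A=(M^{2m})^2$ is an abelian normal subgroup of $G$.

Each cyclic subgroup of $A$ has at most $n$ conjugates, and $G/A$ has exponent dividing $k=4m^2$. Every subgroup of $G/A$ with a bounded number of generators has bounded order.

**Step 2: the elements of $A$ have boundedly many conjugates.** For $a\in A$, it suffices to bound the group $\Gamma$ of automorphisms induced on $\langle a\rangle$ by its normalizer. The exponent of $\Gamma$ divides $k$. So $|\Gamma|\le2k$ if $a$ has infinite or prime-power order.

Let $\pi$ be the set of primes dividing $k$. An element of finite order in $A$ is a product of at most $|\pi|$ elements of $A$ of prime-power order and one $\pi'$-element of $A$. It remains to treat a $\pi'$-element $a$.

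Suppose that $g_0,\dots,g_n$ give distinct conjugates of $a$, and put $J=\langle a,g_0,\dots,g_n\rangle$. Then $J\cap A$ is finitely generated abelian, and its index in $J$ is a finite $\pi$-number. The $\pi'$-elements of $J\cap A$ form a finite direct factor $T$ of $J\cap A$, and $T\lhd J$. By Gaschütz's theorem, $T$ has a complement $H$ in $J$. The group $H$ is finitely generated and has no non-trivial $\pi'$-elements.

Let $K$ be a witness for $H$. Since $K^r\le H$, the group $K$ also has no non-trivial $\pi'$-elements. Since $a^r$ normalizes $K$ and the order of $a$ is coprime to $r$, the element $a$ normalizes $K$. Therefore

$$[a,H\cap K]\le T\cap K=1.$$

So $C_J(a)$ contains $T(H\cap K)$, which has index at most $n$ in $J$. This contradicts the choice of the $g_i$.

Hence there is a bounded integer $b$ such that every element of $A$ has at most $b$ conjugates.

**Step 3: many elements have bounded conjugacy classes.** Put $d=nb+1$. We claim that there is a bounded $c$ such that

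$$\text{for all }x_1,\dots,x_d\in G,\text{ some }x_ix_j^{-1}\text{ with }i\ne j\text{ has at most }c\text{ conjugates.}\tag{5}$$

Let $K$ be a witness for $H=\langle x_1,\dots,x_d\rangle$. Then $K$ has a bounded number of generators. So $B=K\cap A$ has bounded index in $K$ and a bounded number of generators.

After renumbering, $x_1,\dots,x_{b+1}$ lie in one right coset of $H\cap K$. By Step 2, $B$ is the union of the subgroups $C_B(x_ix_j^{-1})$ with $i<j\le b+1$. One of these has index at most $b^2$. The corresponding element $x=x_ix_j^{-1}$ lies in $K$ and satisfies $|[B,x]|\le b^2$.

Let $G_1$ consist of the elements of $N_G(K)$ that act trivially on both $B$ and $K/B$. By Step 2 and the bounds just obtained, $G_1$ has bounded index in $G$.

For $g\in G_1$, write $x^g=xa$ with $a\in B$. Since $x^k\in B$, we have $(xa)^k=x^k$, and so $a^k\in[B,x]$. The abelian group $B$ has a bounded number of generators, so only boundedly many $a\in B$ satisfy this condition. Thus $x$ has boundedly many conjugates, which proves (5).

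**Step 4: conclusion.** This step adapts an argument familiar from P. M. Neumann's theorem on commuting probability [11]. Let $\Sigma$ be the set of elements with at most $c$ conjugates. It contains $1$ and is closed under inversion and conjugation. Put $S=\langle\Sigma\rangle\lhd G$. By (5), $|G:S|<d$.

Every element of $S$ is a product of fewer than $2d$ elements of $\Sigma$. Otherwise, take a shortest expression of length at least $2d$. Its terminal segments of lengths $2,4,\dots,2d$ would contradict (5).

Hence every element of $S$ has at most $c^{2d}$ conjugates, and so $|S'|$ is bounded. ∎
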